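\documentclass[reqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, mathtools}
\usepackage[colorlinks, allcolors = blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\title{Components of Real Intersections of Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25, 14P10, 14M10}
\keywords{Real quadrics, complete intersections, connected components, Betti numbers}

\begin{document}

\begin{abstract}
    We show that the maximal number of connected components of an intersection of $k \geqslant 3$ quadrics in real projective $n$-space has order $n^{k-1}$. The same holds for every Betti number of a nonsingular complete intersection. The upper and lower bounds agree up to a factor $C^k$, uniformly in $k$ and $n$.
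\end{abstract}

\maketitle

\section{Introduction}

\noindent
A \emph{real intersection of $k$ quadrics} is a subscheme $X \subset \PP^n$ given by equations
\begin{align}
    \label{eq:system}
    q_1 = \cdots = q_k = 0,
\end{align}
where the $q_j$ are quadratic forms with real coefficients. It is a \emph{nonsingular complete intersection} if the differentials of the $q_j$ are linearly independent at every complex point of $X$. The real locus $X(\R)$ is then either empty or a closed manifold of dimension $n - k$. In this paper, we determine the order of magnitude of the largest possible number of connected components of $X(\R)$.

We write $b_i$ for the $i$th Betti number with coefficients in $\Z/2$, and $b_*$ for the sum of all the $b_i$. Let $B_i(k, n)$ be the maximum of $b_i(X(\R))$, taken over all nonsingular complete intersections $X$ of $k$ real quadrics in $\PP^n$. Thus $B_0(k, n)$ is the maximal number of components. To find it is Harnack's problem for intersections of quadrics.

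A single quartic equation can have exponentially many components in terms of $n$, but a fixed number of quadratic equations cannot. Barvinok \cite{Bar97} proved that a set given by $k$ quadratic inequalities satisfies $b_* \leqslant n^{O(k)}$. The exponent was lowered by Basu and Kettner \cite{BK08}, and Lerario \cite{Ler16} obtained the bound $b_* \leqslant O(n)^{k-1}$ for the real solution set of \eqref{eq:system}. This has the same order in $n$ as the total Betti number of a complex nonsingular complete intersection.

The individual Betti numbers can be much smaller than their sum. For two quadrics, $b_*$ can grow linearly with $n$, whereas $B_i(2, n) \leqslant 2(i + 2)$ for all $n$ \cite{Ler12}. For three quadrics, Degtyarev, Itenberg and Kharlamov \cite{DIK12} proved that
\begin{align*}
    \tfrac{1}{4} n^2 + O(n) \leqslant B_0(3, n) \leqslant \tfrac{3}{8} n^2 + O(n).
\end{align*}
They relate the components of $X(\R)$ to the ovals of the discriminant curve of the net spanned by $q_1$, $q_2$ and $q_3$, and they use the fact that every nonsingular plane curve has a symmetric determinantal equation. For $k \geqslant 4$, the discriminant is a singular hypersurface of a very special kind, so it cannot be prescribed in this way. To our knowledge, the order of growth of $B_0(k, n)$ has not been determined for any $k \geqslant 4$. Our result is:

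\begin{theorem}
    \label{thm:main}
    Let $3 \leqslant k \leqslant n$. For every $i$ with $0 \leqslant i \leqslant n - k$, we have
    \begin{align*}
        \Big( \frac{n}{40k} \Big)^{k-1}
        \leqslant B_i(k, n) \leqslant
        \Big( \frac{65n}{k} \Big)^{k-1}.
    \end{align*}
    Furthermore:
    \begin{enumerate}
        \item
        There is a subset of $\R\PP^n$ given by $k$ quadratic inequalities $q_j \geqslant 0$ that has at least $(n / 40k)^{k-1}$ connected components.

        \item
        Every subset $T \subset \R\PP^n$ given by $k$ quadratic conditions, each of the form $q_j = 0$ or $q_j \geqslant 0$, satisfies $b_*(T) \leqslant (65n / k)^{k-1}$.
    \end{enumerate}
\end{theorem}

\noindent
In particular, for fixed $k \geqslant 3$, the exponent $k - 1$ is attained already by the number of components. This is true both for equations and for inequalities.

\begin{remark}
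    The new content of Theorem~\ref{thm:main} is the lower bounds. The upper bound is proved by the method of \cite{BK08}, and it is included in order to make the dependence on $k$ explicit. We have not optimised the constants $40$ and $65$, and we do not determine the leading coefficient of $B_0(k, n)$ for fixed $k$.

    By the bound for two quadrics quoted above, the assumption $k \geqslant 3$ cannot be weakened to $k \geqslant 2$. Nets, webs and diagonal systems are discussed in Section~\ref{sec:examples}.
\end{remark}

\section{Functions with Pockets}

\noindent
Our constructions take place in an affine chart. By a \emph{quadratic polynomial}, we mean a real polynomial of degree at most $2$.

Let $M$ be a closed subset of $\R^N$, and let $f \colon M \to \R$ be continuous. A \emph{pocket} of $f$ is a bounded, relatively open subset $U \subset M$ such that $f$ is negative at some point of $U$ and positive on the boundary $\partial U$ of $U$ in $M$. We say that $f$ \emph{has $Z$ pockets} if there are $Z$ pockets with pairwise disjoint closures. A pocket remains a pocket when $f$ is changed by a function that is sufficiently small on $\overline{U}$. Observe that
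\begin{align}
    \label{eq:core}
    U \cap \{f \leqslant 0\} = \overline{U} \cap \{f \leqslant 0\}
\end{align}
is a non-empty, compact and relatively open subset of $\{f \leqslant 0\}$.

The first lemma is the usual penalty argument from optimisation. It says that it suffices to find pockets on the zero set of a non-negative function.

\begin{lemma}
    \label{lem:penalty}
    Let $P, Q \colon M \to \R$ be continuous, with $P \geqslant 0$, and let $V \coloneqq \{P = 0\}$. Suppose that $Q|_V$ has $Z$ pockets $U_1, \ldots, U_Z$. Then $KP + Q$ has $Z$ pockets on $M$ for all sufficiently large $K$. These can be chosen within any prescribed positive distance from the $U_\alpha$.
\end{lemma}

\begin{proof}
    Choose $d > 0$ less than the prescribed distance, and less than a third of the distance between any two of the $U_\alpha$. For $U = U_\alpha$, put
    \begin{align*}
        U' \coloneqq
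        \big\{
            x \in M \mid \dist(x, U) < d
            \text{ and }
            2\dist(x, U) < \dist(x, V \setminus U)
        \big\},
    \end{align*}
    where the distance to the empty set is infinite. The set $U'$ is bounded and open in $M$, and it contains $U$. The $Z$ sets obtained in this way have disjoint closures. On $U$ we have $KP + Q = Q$, so $KP + Q$ is negative somewhere in $U'$.

    Let $x \in V \cap \partial U'$. Then $x \notin U$, so $\dist(x, V \setminus U) = 0$. Since $x$ is in the closure of $U'$, this forces $\dist(x, U) = 0$. Hence $x$ lies on the boundary of $U$ in $V$, and $Q(x) > 0$. Therefore $P$ is strictly positive on the compact set $\partial U' \cap \{Q \leqslant 0\}$. It follows that $KP + Q > 0$ on $\partial U'$ when $K$ is large.
\end{proof}

\noindent
We call a system of real polynomials \emph{regular} if their differentials are linearly independent at every common real zero. No condition is imposed at complex points or at infinity, but this is harmless:

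\begin{lemma}
    \label{lem:perturb}
    Let $Y \subset \R^n$ be the zero set of a regular system of $k \leqslant n$ quadratic polynomials, and let $\Sigma \subset Y$ be compact. There is a nonsingular complete intersection $X \subset \PP^n$ of $k$ real quadrics such that a neighbourhood of $\Sigma$ in $Y$ is diffeomorphic to an open subset of $X(\R)$.
\end{lemma}

\begin{proof}
    By Bertini's theorem, the $k$-tuples of quadratic forms that define a nonsingular complete intersection make up a non-empty, Zariski open set. Hence there are real tuples of this kind arbitrarily close to the homogenisation of the given system.

    Choose a relatively compact, open neighbourhood $\Omega$ of $\Sigma$ in $Y$, and a thin tube around $\Omega$ consisting of disjoint normal discs. If the perturbation is small enough, the implicit function theorem shows that the perturbed system has exactly one zero in each disc, and that this zero depends smoothly on the centre of the disc. This gives an open embedding of $\Omega$ into $X(\R)$.
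\end{proof}

\noindent
Pockets give rise to homology classes in any chosen degree:

\begin{lemma}
    \label{lem:betti}
    Let $M \subset \R^N$ be the zero set of a regular system of $k - 1$ quadratic polynomials, where $k \leqslant N$. Assume that $M$ is connected, and that a quadratic polynomial $f$ has $Z$ pockets on $M$. Then
    \begin{align*}
        B_i(k, n) \geqslant Z - 1
        \quad
        \text{for all } i \geqslant 0 \text{ and all } n \geqslant N + i.
    \end{align*}
\end{lemma}

\begin{proof}
    If $U$ is a pocket of $f$, then the product of $U$ and a large ball is a pocket of $f + |u|^2$ on $M \times \R^{n - N - i}$, where $u$ denotes the new variables. We may therefore assume that $n = N + i$. After adding a small constant to $f$, we may also assume that $0$ is a regular value of $f|_M$. Then
    \begin{align*}
        Y \coloneqq \big\{ (x, v) \in M \times \R^i \mid f(x) = |v|^2 \big\}
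    \end{align*}
    is the zero set of a regular system of $k$ quadratic polynomials in $\R^n$.

    Let $U_1, \ldots, U_Z$ be the pockets. By \eqref{eq:core}, the sets $K_\beta \coloneqq U_\beta \cap \{f \leqslant 0\}$ are disjoint, compact manifolds with boundary $\partial K_\beta = U_\beta \cap \{f = 0\}$. The projection $v \colon Y \to \R^i$ is a submersion along $\{v = 0\}$, and $S_\beta \coloneqq \partial K_\beta \times \{0\}$ is open and closed in this fibre. So $S_\beta$ is a closed submanifold of codimension $i$ in $Y$.

    In each $U_\alpha$, choose a point $c_\alpha$ with $f(c_\alpha) < 0$. For $\alpha < Z$, choose a smooth path $\gamma_\alpha \colon [0, 1] \to M$ from $c_\alpha$ to $c_Z$ that is transversal to $\{f = 0\}$. Then
    \begin{align*}
        T_\alpha \coloneqq
        \big\{ (t, v) \in [0, 1] \times \R^i \mid f(\gamma_\alpha(t)) = |v|^2 \big\}
    \end{align*}
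    is a closed manifold of dimension $i$. It maps to $Y$ by $(t, v) \mapsto (\gamma_\alpha(t), v)$. At the points where $v = 0$, the entries of $v$ are local coordinates on $T_\alpha$. Hence the map is transversal to $S_\beta$. The intersection points correspond to the times at which $\gamma_\alpha$ enters or leaves $K_\beta$. For $\alpha, \beta < Z$, their number is odd if $\alpha = \beta$ and even otherwise.

    Apply Lemma~\ref{lem:perturb} to the union of the $S_\beta$ and the images of the $T_\alpha$. We obtain cycles in the closed manifold $X(\R)$ whose intersection matrix modulo $2$ is the identity matrix of size $Z - 1$. Thus the classes of $T_1, \ldots, T_{Z-1}$ are linearly independent in $H_i(X(\R), \Z/2)$.
\end{proof}

\section{Functions on a Cylinder with Many Zeros}
\label{sec:cylinder}

\noindent
Fix an integer $s \geqslant 1$, and put $E \coloneqq 2s + 2$. Consider the cylinder $S^{s-1} \times \R$, with coordinates $y = (y_1, \ldots, y_s)$ and $z$. We construct a polynomial that is quadratic in the $s + E$ quantities $y_1, \ldots, y_s, z, z^2, \ldots, z^E$, and that has $s^2$ separate local minima on the cylinder, all with the value $0$.

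The minima come in $s$ groups, which lie at $s$ different scales of $z$. A different coordinate $y_r$ is responsible for each group. The use of a hierarchy of scales goes back to Hilbert's construction of plane curves \cite{Hil91}, on which the lower bound in \cite{DIK12} is based, and to Viro's patchworking \cite{Vir84}.

We begin with a single group. Let $J_j \coloneqq \big[j - \frac{1}{3}, j + \frac{1}{3}\big]$ and $J \coloneqq J_1 \cup \cdots \cup J_s$.

\begin{lemma}
    \label{lem:one-scale}
    There are real polynomials $h_\sigma(\zeta)$ of degree less than $E$, depending continuously on $\sigma \in [-1, 1]^s$, such that $h_\sigma(0) = 0$, such that $h_\sigma > 1$ on $J$, and such that
    \begin{align*}
        G_\sigma(\zeta) \coloneqq (h_\sigma(\zeta) - 1)^2 - \zeta^{2E}
    \end{align*}
    has the following properties for $j = 1, \ldots, s$:
    \begin{enumerate}
        \item
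        $G_\sigma$ is positive at the endpoints of $J_j$,

        \item
        if $\sigma_j = -1$, then $G_\sigma(j) < 0$,

        \item
        if $\sigma_j = 1$, then $G_\sigma$ is positive on $J_j$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Put $\varphi \coloneqq \prod_{j=1}^s (\zeta - j)^2$ and $\varphi_j \coloneqq \varphi / (\zeta - j)^2$. Let $a \coloneqq 1 / \big((s + 1)(s!)^2\big)$, which is at most $\frac{1}{2}$. For a small $\kappa > 0$, define
    \begin{align*}
        u_\sigma \coloneqq (\zeta - a)(s + 1 - \zeta)\varphi
        + \kappa \zeta \sum_{j=1}^s \sigma_j \varphi_j,
        \qquad
        h_\sigma \coloneqq 1 + \zeta^E + u_\sigma.
    \end{align*}
    The polynomial $u_\sigma$ has leading term $-\zeta^E$ and constant term $-1$. Hence $h_\sigma$ has degree less than $E$ and vanishes at $0$.

    The functions $(\zeta - a)(s + 1 - \zeta)\varphi_j$ and $\zeta\varphi_j$ are positive on $J_j$, and $(\zeta - j)^2$ divides $\varphi_l$ for $l \neq j$. When $\kappa$ is small, we therefore have
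    \begin{align*}
        u_\sigma = (\zeta - j)^2 \psi_{\sigma, j} + \kappa \sigma_j \zeta \varphi_j,
    \end{align*}
    where $\psi_{\sigma, j}$ is positive on $J_j$ for all $\sigma$. This shows that $u_\sigma$ has the properties (2) and (3). Decreasing $\kappa$ if necessary, we get that $u_\sigma$ has the property (1), and that $\zeta^E + u_\sigma > 0$ on $J$. The last inequality says that $h_\sigma > 1$ on $J$. It also implies that $G_\sigma = u_\sigma \big(u_\sigma + 2\zeta^E\big)$ has the same sign as $u_\sigma$ on $J$.
\end{proof}

\noindent
The parameters $\sigma$ serve to bring all the minima to the same level. For this, we use the Poincar{\'e}--Miranda theorem \cite{Mir40}: Let $m_1, \ldots, m_d$ be continuous functions on $[-1, 1]^d$. If each $m_\nu$ is negative on the face $\{\sigma_\nu = -1\}$ and positive on the face $\{\sigma_\nu = 1\}$, then the $m_\nu$ have a common zero.

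\begin{proposition}
    \label{prop:cylinder}
    There is a polynomial $q(y, z)$, which can be written as a quadratic polynomial in $y_1, \ldots, y_s, z, z^2, \ldots, z^E$, and there are $s^2$ pairwise disjoint, compact intervals $I \subset (0, \infty)$, such that for each of these intervals:
    \begin{enumerate}
        \item
        the minimum of $q$ on $S^{s-1} \times I$ is $0$,

        \item
        $q$ is positive on $S^{s-1} \times \partial I$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Let $\sigma = \big(\sigma^1, \ldots, \sigma^s\big)$, where each $\sigma^t$ lies in $[-1, 1]^s$. For a small $\rho > 0$, put
    \begin{align*}
        q_\sigma(y, z) \coloneqq
        \sum_{t=1}^s \rho^{2Et} \big( y_t - h_{\sigma^t}(z / \rho^t) \big)^2 - z^{2E},
        \qquad
        \mu_\sigma(z) \coloneqq \min_{|y| = 1} q_\sigma(y, z).
    \end{align*}
    The polynomial $q_\sigma$ is of the required form. Fix $r \in \{1, \ldots, s\}$. We claim that
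    \begin{align}
        \label{eq:estimate}
        G_{\sigma^r}(\zeta)
        \leqslant \rho^{-2Er} \mu_\sigma(\rho^r \zeta)
        \leqslant G_{\sigma^r}(\zeta) + O\big(\rho^2\big)
    \end{align}
    as $\rho \to 0$, uniformly in $\sigma$ and in $\zeta \in J$. To see this, write
    \begin{align}
        \label{eq:rescaled}
        \rho^{-2Er} q_\sigma(y, \rho^r \zeta)
        =
        \sum_{t=1}^s \rho^{2E(t - r)}
        \big( y_t - h_{\sigma^t}(\rho^{r - t} \zeta) \big)^2 - \zeta^{2E}.
    \end{align}
    On the sphere, we have $y_r \leqslant 1 < h_{\sigma^r}(\zeta)$. Dropping the terms with $t \neq r$ gives the first inequality in \eqref{eq:estimate}.

    For the second inequality, evaluate \eqref{eq:rescaled} at the point of the sphere given by
    \begin{align*}
        y_t = h_{\sigma^t}(\rho^{r - t}\zeta) \text{ for } t < r,
        \qquad
        y_r = \Big( 1 - \sum_{t < r} y_t^2 \Big)^{1/2},
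        \qquad
        y_t = 0 \text{ for } t > r.
    \end{align*}
    Since $h_{\sigma^t}(0) = 0$, we have $y_t = O(\rho)$ for $t < r$. Hence $y_r$ is real and equal to $1 + O\big(\rho^2\big)$. The terms with $t < r$ vanish, and the term with $t = r$ equals $(h_{\sigma^r}(\zeta) - 1)^2 + O\big(\rho^2\big)$. Since $\deg h_{\sigma^t} \leqslant E - 1$, a term with $t > r$ is
    \begin{align*}
        O\big( \rho^{2E(t - r)} \rho^{-2(E - 1)(t - r)} \big) = O\big(\rho^2\big).
    \end{align*}
    This proves \eqref{eq:estimate}.

    For small $\rho$, the $s^2$ intervals $I_{r, j} \coloneqq \rho^r J_j$ are pairwise disjoint. Let $m_{r, j}(\sigma)$ be the minimum of $q_\sigma$ on $S^{s-1} \times I_{r, j}$. This is a continuous function on $[-1, 1]^{s^2}$. By Lemma~\ref{lem:one-scale} and \eqref{eq:estimate}, it is positive on the face $\big\{\sigma^r_j = 1\big\}$. On the compact face $\big\{\sigma^r_j = -1\big\}$, the value $G_{\sigma^r}(j)$ is bounded above by a negative constant that does not depend on $\rho$. So $m_{r, j}$ is negative on this face when $\rho$ is small.

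    Fix such a $\rho$. The Poincar{\'e}--Miranda theorem gives a $\sigma$ at which all the $m_{r, j}$ vanish, and $q \coloneqq q_\sigma$ then satisfies (1). Property (2) follows from Lemma~\ref{lem:one-scale}(1) and the first inequality in \eqref{eq:estimate}.
\end{proof}

\noindent
Because the minima have the same value, their numbers multiply when we add copies of $q$ in separate variables. Let $k \geqslant 3$, and write
\begin{align*}
    k - 1 = 2g + e, \qquad g \geqslant 1, \qquad e \in \{0, 1\}.
\end{align*}
Consider the space $V_0 \coloneqq \big(S^{s-1}\big)^g \times \R^{g + e}$. We denote its points by $(y, z)$, where $y = \big(y^1, \ldots, y^g\big)$ and $z = (z_1, \ldots, z_{g + e})$.

\begin{proposition}
    \label{prop:model}
    There is a polynomial $F(y, z)$ that has $s^{k-1}$ pockets on $V_0$, and that can be written as a quadratic polynomial in the entries of $y$ and the powers $z_l^j$ with $1 \leqslant j \leqslant E$. All the $z_l$ are positive on the closures of these pockets.
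\end{proposition}

\begin{proof}
    Let $q$ be as in Proposition~\ref{prop:cylinder}, and put
    \begin{align*}
        F_0 \coloneqq \sum_{l=1}^g q\big(y^l, z_l\big)
        + \prod_{j=1}^s (z_{g+1} - j)^2,
    \end{align*}
    where the last summand is omitted if $e = 0$. For each $l \leqslant g$, choose one of the $s^2$ intervals from Proposition~\ref{prop:cylinder}. If $e = 1$, choose in addition one of the intervals $J_1, \ldots, J_s$. The products of the chosen intervals are $s^{2g + e} = s^{k-1}$ pairwise disjoint, compact boxes in $(0, \infty)^{g + e}$.

    Let $U$ be the part of $V_0$ that lies over the interior of such a box. Every summand of $F_0$ is non-negative on $\overline{U}$, and there is a point in $U$ where they all vanish. At each point of $\partial U$, at least one summand is positive. Hence every $U$ is a pocket of $F \coloneqq F_0 - \delta$, provided that $\delta > 0$ is small.
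\end{proof}

\section{Intersections of Quadrics with Many Components}
\label{sec:quadrics}

\noindent
We keep the notation of Section~\ref{sec:cylinder}. The polynomial $F$ becomes quadratic if the powers $z_l^j$ are regarded as new variables. Imposing the relations among these variables one by one would cost far too many equations. Instead, we use the case of equality in the Cauchy--Schwarz inequality. If $|x| = 1$ and $z = \langle x, w \rangle$, then
\begin{align}
    \label{eq:cauchy-schwarz}
    |w|^2 - z^2 = |w - zx|^2.
\end{align}
The left-hand side is a single quadratic polynomial, and its vanishing implies all the relations $w_\nu = z x_\nu$ at once.

For $1 \leqslant l \leqslant g + e$, put $\bar{l} \coloneqq \min(l, g)$. Introduce the following variables:
\begin{itemize}
    \item
    the scalars $z_1, \ldots, z_{g + e}$,

    \item
    for $1 \leqslant m \leqslant g$, a vector $x^m$ whose entries are the $s$ entries of $y^m$, together with variables $p_{l, 1}, \ldots, p_{l, E}$ for each $l$ with $\bar{l} = m$,

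    \item
    for $1 \leqslant l \leqslant g + e$, a vector $w^l$ of the same length as $x^{\bar{l}}$.
\end{itemize}
Let $p'_{l, j}$ be the entry of $w^l$ in the position that $p_{l, j}$ occupies in $x^{\bar{l}}$. An index $m$ with one associated $l$ accounts for $2(s + E) + 1 = 6s + 5$ variables. If $e = 1$, the index $m = g$ has two associated values of $l$, and it accounts for $3(s + 2E) + 2 = 15s + 14$ variables. The total number of variables is thus
\begin{align}
    \label{eq:variables}
    N \coloneqq g(6s + 5) + e(9s + 9) \leqslant 5(s + 1)(k - 1).
\end{align}

Let $M \subset \R^N$ be given by the $2g + e = k - 1$ quadratic equations
\begin{align}
    \label{eq:M}
    |x^m|^2 = 1 \quad (1 \leqslant m \leqslant g),
    \qquad
    z_l = \big\langle x^{\bar{l}}, w^l \big\rangle \quad (1 \leqslant l \leqslant g + e).
\end{align}
These equations present $M$ as a graph over a product of Euclidean spaces and spheres of positive dimension. Hence the system is regular, and $M$ is connected.

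\begin{proposition}
    \label{prop:pockets}
    There is a quadratic polynomial with $s^{k-1}$ pockets on $M$.
\end{proposition}

\begin{proof}
    For $\eta > 0$, consider the quadratic polynomial
    \begin{align}
        \label{eq:P}
        P \coloneqq \sum_{l=1}^{g + e}
        \bigg(
            \big|w^l\big|^2 - z_l^2
            + (p_{l, 1} - \eta z_l)^2
            + \sum_{j=2}^E \big( p_{l, j} - p'_{l, j-1} \big)^2
        \bigg).
    \end{align}
    By \eqref{eq:cauchy-schwarz}, it is non-negative on $M$. Its zero set $V \subset M$ is given by
    \begin{align}
        \label{eq:V}
        w^l = z_l x^{\bar{l}},
        \qquad
        p_{l, j} = \eta z_l^j
        \qquad
        \text{for all } l \text{ and } j.
    \end{align}
    The projection to the coordinates $(y, z)$ is therefore a homeomorphism from $V$ onto
    \begin{align*}
        V_\eta \coloneqq
        \big\{ (y, z) \mid |y^m|^2 = 1 - \eta^2 R_m(z) \text{ for all } m \big\},
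        \qquad
        R_m(z) \coloneqq \sum_{\bar{l} = m} \sum_{j=1}^E z_l^{2j}.
    \end{align*}

    Let $F$ be as in Proposition~\ref{prop:model}. Choose a bounded, open set $\Omega \subset \R^{g + e}$ such that the closures of the pockets of $F$ lie over $\Omega$. For small $\eta$, multiplying each $y^m$ by $\big(1 - \eta^2 R_m(z)\big)^{1/2}$ defines a homeomorphism from the part of $V_0$ over $\Omega$ onto the part of $V_\eta$ over $\Omega$. It tends uniformly to the identity as $\eta \to 0$. Hence we can fix $\eta$ so small that the images of the pockets are pockets of $F$ on $V_\eta$.

    Write $F$ as a quadratic polynomial in $y$ and the $z_l^j$, and replace each $z_l^j$ by $p_{l, j} / \eta$. The result is a quadratic polynomial $Q$ on $\R^N$. By \eqref{eq:V}, it agrees with $F$ on $V$. Thus $Q|_V$ has $s^{k-1}$ pockets. By Lemma~\ref{lem:penalty}, the quadratic polynomial $KP + Q$ has $s^{k-1}$ pockets on $M$ when $K$ is large.
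\end{proof}

\noindent
Together with Lemma~\ref{lem:betti}, this gives:

\begin{proposition}
    \label{prop:lower}
    Let $k \geqslant 3$, $s \geqslant 1$ and $i \geqslant 0$, and let $N$ be as in \eqref{eq:variables}. Then $B_i(k, n) \geqslant s^{k-1} - 1$ for all $n \geqslant N + i$.
\end{proposition}

\section{Quadratic Inequalities with Many Components}

\noindent
An equation ordinarily counts as two inequalities. In \eqref{eq:M}, one inequality per equation is enough, because the $z_l$ are positive on all the pockets.

\begin{proposition}
    \label{prop:inequalities}
    Let $k \geqslant 3$ and $s \geqslant 1$, and let $N$ be as in \eqref{eq:variables}. For every $n \geqslant N$, there is a subset of $\R\PP^n$ given by $k$ quadratic inequalities $q_j \geqslant 0$ that has at least $s^{k-1}$ connected components.
\end{proposition}

\begin{proof}
    Let $P$, $Q$ and $V$ be as in the proof of Proposition~\ref{prop:pockets}. Let $M^+ \subset \R^N$ be given by the $k - 1$ inequalities
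    \begin{align*}
        |x^m|^2 \leqslant 1,
        \qquad
        z_l \leqslant \big\langle x^{\bar{l}}, w^l \big\rangle.
    \end{align*}
    Choose $c > 0$ such that all the $z_l$ exceed $2c$ on the closures of the pockets of $Q|_V$. Let $M'$ be the closed subset of $M^+$ where all the $z_l$ are at least $c$. On $M'$, we have
    \begin{align*}
        0 < z_l
        \leqslant \big\langle x^{\bar{l}}, w^l \big\rangle
        \leqslant \big|x^{\bar{l}}\big| \, \big|w^l\big|
        \leqslant \big|w^l\big|.
    \end{align*}
    Equality of $z_l$ and $\big|w^l\big|$ holds precisely when $\big|x^{\bar{l}}\big| = 1$ and $w^l = z_l x^{\bar{l}}$. By \eqref{eq:P}, the polynomial $P$ is non-negative on $M'$, and its zero set in $M'$ is $V \cap M'$.

    Apply Lemma~\ref{lem:penalty} to $M'$, with prescribed distance $c$. For large $K$, it gives $s^{k-1}$ pockets of $f \coloneqq KP + Q$ on $M'$, and all the $z_l$ exceed $c$ on their closures. Hence they are also pockets on $M^+$. As in the proof of Lemma~\ref{lem:betti}, we pass to $\R^n$ by adding $|u|^2$ to $f$, where $u \in \R^{n - N}$. By \eqref{eq:core}, the set
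    \begin{align*}
        \big( M^+ \times \R^{n - N} \big) \cap \big\{ f + |u|^2 \leqslant 0 \big\}
    \end{align*}
    contains $s^{k-1}$ disjoint, non-empty subsets that are compact and relatively open. Homogenise the $k$ inequalities to degree $2$. This only adds points at infinity, so these subsets are open and closed in the resulting subset of $\R\PP^n$.
\end{proof}

\section{Upper Bounds}

\noindent
The Smith--Thom inequality states that $b_*(X(\R)) \leqslant b_*(X(\C))$ for every real projective variety $X$ \cite{Tho65}. Following Basu and Kettner \cite{BK08}, we combine it with the Mayer--Vietoris sequence.

\begin{lemma}
    \label{lem:smith}
    Let $X \subset \PP^n$ be a nonsingular complete intersection of $j \leqslant n$ real quadrics. If $j \leqslant 1$, then $b_*(X(\R)) \leqslant n + 1$. If $j \geqslant 2$, then
    \begin{align*}
        b_*(X(\R)) \leqslant 2^{j+1} \binom{n - 1}{j - 1}.
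    \end{align*}
\end{lemma}

\begin{proof}
    It suffices to bound $b_*(X(\C))$. For projective space and for a nonsingular quadric, this number is at most $n + 1$. Suppose that $j \geqslant 2$, and put $d \coloneqq n - j$. The Euler characteristic $\chi$ of $X(\C)$ is $2^j$ times the coefficient of $h^d$ in $(1 + h)^{n+1}(1 + 2h)^{-j}$. Write this coefficient as a residue, and substitute $h = u / (1 - u)$. It becomes the coefficient of $u^d$ in
    \begin{align*}
        (1 - u)^{-2}(1 + u)^{-j} = \big(1 - u^2\big)^{-2}(1 + u)^{-(j - 2)}.
    \end{align*}
    The coefficients of this series are bounded in absolute value by those of $(1 - u)^{-j}$. Hence $|\chi| \leqslant 2^j \binom{n - 1}{j - 1}$.

    By the Lefschetz hyperplane theorem and Poincar{\'e} duality, $X(\C)$ has the Betti numbers of $\C\PP^d$ outside the middle degree. Therefore $b_*(X(\C)) \leqslant |\chi| + 2(d + 1)$. Since $d + 1 \leqslant \binom{n - 1}{j - 1}$, the lemma follows.
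\end{proof}

\begin{proposition}
    \label{prop:upper}
    Let $3 \leqslant k \leqslant n$, and let $T \subset \R\PP^n$ be given by $k$ quadratic conditions, each of the form $q_j = 0$ or $q_j \geqslant 0$. Then $b_*(T) \leqslant (65n / k)^{k-1}$.
\end{proposition}

\begin{proof}
    Choose positive definite quadratic forms $r_1, \ldots, r_k$ such that every subset of them defines a nonsingular complete intersection. For $\varepsilon > 0$, replace each inequality $q_j \geqslant 0$ by $\varepsilon r_j + q_j \geqslant 0$, and replace each equation $q_j = 0$ by the two inequalities $\varepsilon r_j \pm q_j \geqslant 0$. Call these forms the \emph{walls}, and let $T_\varepsilon$ be the set where all the walls are non-negative.

    The $T_\varepsilon$ are sublevel sets of a continuous, semialgebraic function on $\R\PP^n$, and their intersection is $T$. By Hardt's triviality theorem \cite[Theorem~9.3.2]{BCR98}, the inclusions among the $T_\varepsilon$ are homotopy equivalences for small $\varepsilon > 0$. Compact semialgebraic sets are triangulable, so the continuity of \v{C}ech cohomology gives $b_*(T) = b_*(T_\varepsilon)$ for small $\varepsilon$.

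    Two different walls with the same index $j$ have no common real zero. Any set of walls with distinct indices defines a nonsingular complete intersection for large $\varepsilon$, and hence for all but finitely many $\varepsilon$. Fix a small $\varepsilon$ that is not among the exceptions.

    If $Y \subset \R\PP^n$ is closed and semialgebraic and $q$ is a quadratic form, then the Mayer--Vietoris sequence gives
    \begin{align*}
        b_*(Y \cap \{q \geqslant 0\}) \leqslant b_*(Y) + b_*(Y \cap \{q = 0\}).
    \end{align*}
    By induction, $b_*(T_\varepsilon)$ is at most the sum of the total Betti numbers of the real zero sets of all sets of walls. There are at most $2^j \binom{k}{j}$ sets of $j$ walls with distinct indices. By Lemma~\ref{lem:smith}, each of them contributes at most $2^{j+1} \Lambda$, where
    \begin{align*}
        \Lambda \coloneqq \sum_{l=0}^{k-1} \binom{n}{l}
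        \leqslant \Big( \frac{\mathrm{e} n}{k - 1} \Big)^{k-1}
    \end{align*}
    and $\mathrm{e}$ is Euler's number. Since $k \geqslant 3$, we conclude that
    \begin{align*}
        b_*(T) \leqslant 2 \cdot 5^k \Lambda
        \leqslant \Big( 5\sqrt{10} \cdot \frac{3\mathrm{e} n}{2k} \Big)^{k-1}
        \leqslant \Big( \frac{65n}{k} \Big)^{k-1}.
        \tag*{\qedhere}
    \end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\noindent
Statement (2) and the upper bound on $B_i(k, n)$ are contained in Proposition~\ref{prop:upper}. It remains to prove the lower bounds.

Suppose first that $n < 40k$. Then $(n / 40k)^{k-1} < 1$, so statement (1) is trivial, and we need only show that $B_i(k, n) \geqslant 1$. Write $\R^n = \R^{k-2} \times \R^{i+1} \times \R^{n - k - i + 1}$, with coordinates $(t, u, v)$. The regular system
\begin{align*}
    t_1^2 = \cdots = t_{k-2}^2 = |u|^2 = |v|^2 = 1
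\end{align*}
defines $2^{k-2}$ copies of $S^i \times S^{n - k - i}$. By Lemma~\ref{lem:perturb}, this compact manifold is a union of components of the real locus of a nonsingular complete intersection.

Now suppose that $n \geqslant 40k$, and put $s \coloneqq \lfloor n / 10k \rfloor - 1$. Then $s \geqslant 3$ and $s \geqslant n / 20k$, so
\begin{align*}
    s^{k-1} - 1
    \geqslant \Big( \frac{s}{2} \Big)^{k-1}
    \geqslant \Big( \frac{n}{40k} \Big)^{k-1}.
\end{align*}
By \eqref{eq:variables}, we have $N \leqslant n / 2$. Hence statement (1) follows from Proposition~\ref{prop:inequalities}. Poincar{\'e} duality gives $B_i(k, n) = B_{n - k - i}(k, n)$, so we may assume that $i \leqslant n / 2$. Then $N + i \leqslant n$, and the lower bound on $B_i(k, n)$ follows from Proposition~\ref{prop:lower}.
\qed

\section{Examples}
\label{sec:examples}

\noindent
We spell out the two smallest cases, and we show that diagonal forms cannot give the order of growth in Theorem~\ref{thm:main}.

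\begin{example}[Nets of quadrics]
    For $k = 3$, we have $g = 1$ and $e = 0$. The three equations are
    \begin{align*}
        |x|^2 = 1,
        \qquad
        z = \langle x, w \rangle,
        \qquad
        KP + Q = |v|^2,
    \end{align*}
    where $x, w \in \R^{3s + 2}$ and $v \in \R^i$. A small perturbation of them shows that
    \begin{align*}
        B_i(3, 6s + 5 + i) \geqslant s^2 - 1.
    \end{align*}
    For $i = 0$, this has the order of growth found in \cite{DIK12}, with a smaller constant.
\end{example}

\begin{example}[Webs of quadrics]
    For $k = 4$, we have $g = e = 1$. The four equations are
    \begin{align*}
        |x|^2 = 1,
        \qquad
        z_1 = \big\langle x, w^1 \big\rangle,
        \qquad
        z_2 = \big\langle x, w^2 \big\rangle,
        \qquad
        KP + Q = |v|^2,
    \end{align*}
    where $x, w^1, w^2 \in \R^{5s + 4}$. We get $B_0(4, 15s + 14) \geqslant s^3 - 1$. Together with Lemma~\ref{lem:smith}, this yields
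    \begin{align*}
        \frac{n^3}{15^3} - O\big(n^2\big) \leqslant B_0(4, n) \leqslant \frac{16}{3} n^3.
    \end{align*}
\end{example}

\begin{example}[Diagonal quadrics]
    Suppose that $q_1, \ldots, q_k$ are diagonal and have a common zero on $S^n$. The squares of the coordinates of their common zeros on $S^n$ form a convex polytope $\Delta$, which is cut out from the standard simplex by $k$ linear equations. The zero set in $S^n$ is a union of homeomorphic copies of $\Delta$, one for each choice of signs.

    A vertex of $\Delta$ has at most $k + 1$ non-zero coordinates. Two copies whose signs agree in these coordinates have a point in common. Hence the zero set in $S^n$ has at most $2^{k+1}$ components, and its image in $\R\PP^n$ has at most $2^k$. This bound does not depend on $n$.
\end{example}

\end{document}
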